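# Global attraction, rigidity and a sharp extinction threshold for the porous medium equation with critical strong absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar and Laurençot constructed a family $(U_A)_{A>0}$ of eternal self-similar solutions of $u_t=\Delta u^m-|x|^\sigma u^q$ with $\sigma=2(1-q)/(m-1)$, and proved uniqueness within a class of radial self-similar profiles. We show that this family, together with $U_0=0$, attracts every bounded non-negative solution exponentially fast in self-similar variables, free boundary included. We find the optimal rate when the limit is nontrivial. We extend the uniqueness theorem to non-radial profiles and to ancient solutions. Finally, we prove that along each ray of initial data a single threshold separates finite-time extinction from convergence to a nontrivial $U_A$.

## 1. Introduction

Let $N\ge1$, $m>1$, $0<q<1$, and put
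$$\gamma=\frac2{m-1},\qquad \sigma=(1-q)\gamma .$$
Note that $m\gamma=\gamma+2$. We study non-negative weak solutions of
$$u_t=\Delta u^m-|x|^\sigma u^q\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0)=u_0\in L^\infty_+(\mathbb R^N).\tag{1.1}$$
Unless otherwise indicated, constants depend only on $N,m,q$.

### Known results

Iagar and Laurençot [1, Theorem 1.1 and Lemma 2.4] proved that there is exactly one $\beta>0$ for which, with $\alpha=\gamma\beta$ and $F=f^m$, the problem
$$F''+\frac{N-1}rF'+\alpha f-\beta rf'-r^\sigma f^q=0,\qquad f(0)=1,\quad f'(0)=0\tag{1.2}$$
has a solution with $f'<0$ on $(0,R)$ and $F(R)=F'(R)=0$ for some $R<\infty$. By [1, Proposition 2.8],
$$f(r)\sim K(R-r)^\theta\quad\text{as }r\uparrow R,\qquad K>0,\quad \theta=\max\Big\{\frac2{m-q},\frac1{1-q}\Big\}.\tag{1.3}$$
Extending $f$ by zero gives the eternal solutions
$$U_A(t,x)=e^{-\alpha t}f_A(e^{\beta t}x),\qquad f_A(y)=Af(A^{-1/\gamma}|y|)\quad(A>0),\qquad f_0=0 .$$

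For $m+q>2$, Iagar, Laurençot and Sánchez [2] constructed further radial eternal solutions, which vanish at the origin. One of them is supported in an annulus and has exponent $\beta_*>\beta$. Finite-time extinction is proved in [4] for small data with $u_0\le C|x|^p$, $p>\gamma$.

Convergence to self-similarity is known for supercritical weights $\sigma>(1-q)\gamma$ and data bounded below near the origin [3]. There the limit is a single solution and no rate is given. The more recent papers [5, 6] concern superlinear absorption. To my knowledge, no convergence theorem was known for the critical problem (1.1), even for radial data.

### New results

**Theorem 1 (global attraction).** There are $C,\omega_0>0$ with the following property. For every $u_0\in L^\infty_+$ there is a unique $A=A(u_0)\ge0$ such that
$$U_{(A-\varepsilon(t))_+}(t,x)\le u(t,x)\le U_{A+\varepsilon(t)}(t,x)\qquad(t\ge1,\ x\in\mathbb R^N),\tag{1.4}$$
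where $\varepsilon(t)=C\|u_0\|_\infty e^{-\omega_0t}$. Moreover, $A>0$ if and only if $u(t_0,0)>0$ for some $t_0>0$.

In particular, $e^{\alpha t}\|u(t)-U_A(t)\|_\infty=O(\varepsilon(t))$. If $A>0$, the rescaled free boundary $e^{\beta t}\partial\{u(t)>0\}$ lies within $O(\varepsilon(t))$ of the sphere of radius $RA^{1/\gamma}$.

**Theorem 2 (rigidity).**

(a) Suppose $u=e^{-\alpha't}\Phi(e^{\beta't}O(t)x)$ solves (1.1), where $\alpha',\beta'\in\mathbb R$, the matrices $O(t)$ are orthogonal, and $\Phi\geq 0$ is bounded and continuous with $\Phi(0)>0$. Then $(\alpha',\beta')=(\alpha,\beta)$ and $\Phi=f_{\Phi(0)}$.

(b) Let $u\ge0$ solve the equation on $(-\infty,T)\times\mathbb R^N$ and be bounded on every strip $(t_0,T)\times\mathbb R^N$. If
$$\liminf_{t\to-\infty}e^{(\alpha+\omega_0)t}\|u(t)\|_\infty=0,$$
then $u=U_A$ for some $A\ge0$.

The growth condition in (b) cannot be dropped, even if $u(t,0)>0$. Indeed, for $m+q>2$, the solution $U_1$ and the annular solution of [2] have disjoint supports for $t\ll0$, so their sum is an ancient solution.

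To state the optimal rate, define on $[0,R)$
$$g=\gamma f-rf'>0,\qquad a=mf^{m-1},\qquad G=ag=m\gamma F-rF',\qquad b=\beta r-\frac{2G'}g .$$
On $\Omega=B_R$, let $d\mu=\Pi(|y|)\,dy$ be the probability measure with
$$\Pi(r)=\text{const}\cdot G(r)g(r)\exp\Big(-\beta\int_0^r\frac{\xi\,d\xi}{a(\xi)}\Big).$$
Put
$$\omega_1=\inf_{0\ne h\in C_c^\infty(\Omega)}\frac{\int a|\nabla h|^2\,d\mu}{\operatorname{Var}_\mu(h)}.$$

**Theorem 3 (optimal rate).** We have $\omega_1>0$. If $A(u_0)>0$, then (1.4) holds with $\varepsilon(t)=C(u_0)e^{-\omega_1t}$. There is a continuous, compactly supported $u_0$ with $A(u_0)=1$ and
$$e^{\alpha t}\|u(t)-U_1(t)\|_\infty\ge ce^{-\omega_1t}\qquad(t\ge0)$$
for some $c>0$. If $m+q=2$, then
$$\omega_1=\big(N(m-1)+4\big)\sqrt{\frac m{2N(m-1)+4}} .$$

For the last result, set
$$[z]=\sup_{\rho>0}\rho^{-N-\gamma}\int_{B_\rho}|z|,\qquad W(z)=\sup_{x\ne0}\frac{|z(x)|}{|x|^{\gamma}},\qquad W_*=\big((\gamma+2)(\gamma+N)\big)^{-1/(m-q)} .$$

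**Theorem 4 (trichotomy and sharp threshold).** Every solution of (1.1) is of exactly one of the following types:

- **(E)** $u$ vanishes identically after a finite time;
- **(T)** $W_*\le W(u(t))\le C$ for all $t\ge1$;
- **(P)** $A(u_0)>0$.

There are $0<M_0<M_1$ such that every $u_0\not\equiv0$ has a threshold $\lambda^*$ with
$$M_0/[u_0]\le\lambda^*\le M_1/[u_0]$$
and the following property. For $\lambda>0$, the solution with datum $\lambda u_0$ is of type (E) if $\lambda<\lambda^*$, of type (T) if $\lambda=\lambda^*$, and of type (P) if $\lambda>\lambda^*$. In particular, $\lambda^*=0$ exactly when $[u_0]=\infty$.

We do not determine the finer asymptotics of solutions of type (T).

**Method.** Trapping a solution between modulated members of an ordered family is an idea from travelling-wave theory, due to Fife and McLeod [7]; see also Chen's squeezing argument [8]. Here the diffusion degenerates and the absorption is not Lipschitz at the free boundary. We let the scaling parameter of $f_A$ depend on both space and time. The absorption term then cancels exactly, and the resulting equation has a drift that carries information from the interior to the free boundary. This works for either sign of $m+q-2$.

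## 2. Preliminaries and barriers

### Standard facts

**(F1)** Problem (1.1) has a unique bounded non-negative weak solution. Ordered data give ordered solutions, and $u(t)$ has compact support for every $t>0$ [3, Theorem 1.1].

**(F2)** A weak subsolution $u_1$ and a weak supersolution $u_2$ satisfy
$$\partial_t(u_1-u_2)_+\le\Delta(u_1^m-u_2^m)_+$$
in distributions. This gives comparison in $\mathbb R^N$ when $u_1$ is bounded; see [9] and [3, §2]. It also gives comparison in an exterior region if the functions are continuous and $u_1<u_2$ on the lateral boundary, since $(u_1-u_2)_+$ can then be extended by zero.

**(F3)** Bounded non-negative weak solutions of $u_t-\Delta u^m=H\in L^\infty_{\rm loc}$ have an interior modulus of continuity depending only on local bounds for $u$ and $H$. They are continuous up to $t=0$ if the datum is continuous [10]. By uniformly parabolic theory [11], solutions of (1.1) are classical where they are positive.

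### Self-similar variables

The function $v(t,y)=e^{\alpha t}u(t,e^{-\beta t}y)$ solves
$$\mathcal Nv:=v_t-\Delta v^m+\beta y\cdot\nabla v-\alpha v+|y|^\sigma v^q=0 .\tag{2.1}$$
Both (1.1) and (2.1) are invariant under the scaling $S_\tau v(t,y)=e^{\gamma\tau}v(t,e^{-\tau}y)$. We write the steady states as
$$V(s)=V(s,y)=e^{\gamma s}f(e^{-s}|y|)=f_{e^{\gamma s}}(y),$$
so that $S_\tau V(s)=V(s+\tau)$. They are ordered, because
$$\partial_Af_A(y)=\gamma^{-1}g(A^{-1/\gamma}|y|)\ge0,\tag{2.2}$$
where $g=0$ on $[R,\infty)$.

In a bounded region where $v$ and $f_A$ lie between two positive constants, $z=v-f_A$ solves a uniformly parabolic linear equation
$$z_t=\operatorname{div}(mv^{m-1}\nabla z+\mathbf bz)-\beta y\cdot\nabla z+\mathbf cz\tag{2.3}$$
with bounded $\mathbf b$ and $\mathbf c$. The interior $L^2$–$L^\infty$ and Hölder estimates of [11, Chapter III, §§8 and 10] apply to it.

**Lemma 1.** As functions on $\mathbb R^N$, $f\in C^1$ and $F\in C^2$. Moreover, $\liminf_{r\uparrow R}b(r)\ge\beta R$.

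*Proof.* On $(0,R)$ put
$$H=-r^{N-1}F'>0,\qquad Q=\frac{\beta r|f'|}{r^\sigma f^q}=\frac\beta m\,r^{2-N-\sigma}f^{1-m-q}H .$$
By (1.2), $H'=r^{N-1}\big(\alpha f+(Q-1)r^\sigma f^q\big)$. At any point close to $R$ where $Q\ge1$, we therefore have $H'>0$ and
$$\frac{rQ'}Q\ge2-N-\sigma+\frac{m+q-1}\beta\, r^\sigma f^{q-1}>0 .$$
So $Q\ge1$ and $H'>0$ would persist up to $R$, contradicting $H(R)=0$. Hence $Q<1$ near $R$.

It follows that $f'\to0$ as $r\uparrow R$, and then $F''\to0$ by (1.2). This proves the regularity. It also follows that $\beta g\le(1+o(1))r^\sigma f^q$.

By (1.2), $G'=(\gamma+N)F'+\beta rg-r^{\sigma+1}f^q$. Thus
$$b=-\beta r+\frac{2r^{\sigma+1}f^q}g-2(\gamma+N)\frac{F'}g.\tag{2.4}$$
Since $F'\le0$, we get $\liminf b\ge-\beta R+2\beta R$. ∎

Let $\phi(t,y)$ be of class $C^{1,2}$, and write $r=|y|$, $\xi=e^{-\phi}r$ and $V(\phi)=V(\phi(t,y),y)$. With $P=V^m$, we have at $s=\phi$
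$$V_s=e^{\gamma s}g(\xi),\qquad P_s=e^{m\gamma s}G(\xi),$$
$$\partial_rP_s=e^{(m\gamma-1)s}G'(\xi),\qquad P_{ss}=e^{m\gamma s}\big(m\gamma G(\xi)-\xi G'(\xi)\big).$$
Since every $V(s)$ is stationary,
$$\mathcal N(V(\phi))=V_s(\phi_t+\beta y\cdot\nabla\phi)-P_s\Delta\phi-2\nabla P_s\cdot\nabla\phi-P_{ss}|\nabla\phi|^2 .$$
By Lemma 1 this identity holds classically everywhere, and the right side vanishes where $\xi\ge R$. Where $\xi<R$, it equals $V_s\,\mathcal Q\phi$ with
$$\mathcal Q\phi=\phi_t-e^{2\phi}a(\xi)\Delta\phi+e^\phi b(\xi)\phi_r-e^{2\phi}\big(\tfrac12\xi b(\xi)+j(\xi)\big)|\nabla\phi|^2 .\tag{2.5}$$
Here $j(\xi)=m\gamma a(\xi)-\beta\xi^2/2$ is bounded, whereas $b$ may be unbounded above.

Put $b_0=\beta R/2$ and $\underline b=\min\{b,b_0\}$. For $r\ge R$, set $a=0$ and $\underline b=b_0$. By Lemma 1, $a$ and $\underline b$ are uniformly continuous, and $\underline b=b_0$ near $R$. Define
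$$\mathcal Ph=h_t-a(r)\Delta h+\underline b(r)h_r .$$

**Lemma 2 (barriers).** Let $0\le r_1<R$. Let $h$ be radial and $C^2$ on $[0,T]\times\{r_1\le|y|\le2R\}$, with $h_r\le0$ and $\mathcal Ph<0$ there. If $|s|$ and $\varepsilon>0$ are small enough, then $V(s+\varepsilon h)$ is a subsolution and $V(s-\varepsilon h)$ is a supersolution of (2.1) on $[0,T]\times\{|y|\ge r_1\}$. Both are extended by zero for $|y|>2R$.

*Proof.* Both functions vanish near $|y|=2R$. Let $\phi=s+\varepsilon h$, now with $\varepsilon$ of either sign. Where $\xi<R$,
$$\varepsilon^{-1}\mathcal Q\phi=h_t-e^{2\phi}a(\xi)\Delta h+\big(e^\phi-\tfrac12\varepsilon e^{2\phi}\xi h_r\big)b(\xi)h_r-\varepsilon e^{2\phi}j(\xi)h_r^2 .$$
The factor in parentheses tends to $1$ uniformly as $(s,\varepsilon)\to0$, and $b(\xi)h_r\le\underline b(\xi)h_r$. By uniform continuity of $a$ and $\underline b$, the right side is at most $\mathcal Ph+o(1)$, uniformly. It is therefore negative. ∎

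## 3. Attraction and rigidity

The first step shows that a gain near the origin spreads to the whole space, with a loss that is only linear.

**Lemma 3.** For each $\rho\in(0,R)$ there are $T,\delta,\varepsilon_0>0$, depending on $\rho$, such that the following holds for all $s\in\mathbb R$, $t_0>0$ and $0<\varepsilon\le\varepsilon_0$.

(i) If $v(t_0)\ge V(s)$ in $\mathbb R^N$ and $v(t_0)\ge V(s+\varepsilon)$ in $B_{\rho e^s}$, then $v(t_0+T)\ge V(s+\delta\varepsilon)$ in $\mathbb R^N$.

(ii) If $v(t_0)\le V(s)$ in $\mathbb R^N$ and $v(t_0)\le V(s-\varepsilon)$ in $B_{\rho e^s}$, then $v(t_0+T)\le V(s-\delta\varepsilon)$ in $\mathbb R^N$.

*Proof.* By scaling we may take $s=0$. For $\psi=e^{-Kr^2}-1$ we have
$$\mathcal P\psi=-2Ke^{-Kr^2}\big(a(r)(2Kr^2-N)+r\,\underline b(r)\big).$$
There is $r_0<R$ with $\underline b>0$ on $[r_0,2R]$, and $a\ge a(r_0)>0$ on $[0,r_0]$. So for large $K$ there is $\eta>0$ with $\mathcal P\psi\le-2\eta$ on $[\rho/2,2R]$.

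Let $\chi=z_+^3$, where $z=1-r^2/\rho^2$. As $z\downarrow0$,
$$\mathcal P\chi=-24a(r)r^2\rho^{-4}z+O(z^2)\le0 .$$
Hence $\mathcal P\chi\le(M-1)\chi$ everywhere for some $M\geq1$.

Take $T=2/\eta$ and
$$h=e^{-Mt}\chi+\delta(\eta t+\psi).$$
Then $h_r\le0$ and $\mathcal Ph\le-e^{-Mt}\chi+\delta(\eta+\mathcal P\psi)$. This is negative for $\rho/2\le r\le 2R$. If $\delta$ is small, it is also negative for $r\le\rho/2$ and $t\le T$.

Finally, $h(0)\le\mathbf 1_{B_\rho}$ and $h(T)\ge\delta$. Both claims follow by comparing $v(t_0+\cdot)$ with $V(\pm\varepsilon h)$, using Lemma 2 with $r_1=0$. ∎

For $t>0$ define
$$A_-(t)=\max\{A\ge0:f_A\le v(t)\},\qquad A_+(t)=\min\{A\ge0:v(t)\le f_A\},$$
and let $D(t)=A_+(t)-A_-(t)$. These are finite because $v(t)$ is bounded with compact support. By comparison, $A_-$ is non-decreasing and $A_+$ is non-increasing.

Scaling to $\|u_0\|_\infty=1$ and comparing with the solution whose datum is the constant $1$ gives
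$$A_+(1)\le C\|u_0\|_\infty .\tag{3.1}$$

**Proposition 4.** There are $T_0>0$ and $\kappa_0\in(0,1)$ such that $D(t_0+T_0)\le(1-\kappa_0)D(t_0)$ for every solution and every $t_0>0$.

*Proof.* We may assume $D:=D(t_0)>0$ and, by scaling, $A_+(t_0)=1$. Then $f_{1-D}\le v\le f_1$ for $t\ge t_0$. By (2.2) and Lemma 1, $z=f_1-v$ satisfies $0\le z\le CD$. Put $t_1=t_0+1$.

*Step 1: a gain near the origin.* There is a radius $\rho>0$, independent of $v$, such that
$$|z(t_1,y)-z(t_1,0)|\le D/8\quad\text{in }B_\rho .$$
If $D\ge1/2$, this follows from (F3). If $D<1/2$, then $v\ge f_{1/2}\ge1/4$ on a fixed ball, and it follows from the Hölder estimate for (2.3).

Since $g(0)=\gamma$, (2.2) allows us to shrink $\rho$ so that also
$$\tfrac78(1-A)\le f_1-f_A\le\tfrac98(1-A)\quad\text{in }B_\rho,\quad\text{for }\tfrac14\le A\le1,$$
and $\inf_{B_\rho}f_{1/4}>0$.

If $z(t_1,0)\ge D/2$, then $z(t_1)\ge\frac38D\ge\frac98\cdot\frac D4$ in $B_\rho$. Otherwise $z(t_1)\le\frac58D\le\frac78\cdot\frac{3D}4$ there. So one of the following holds in $B_\rho$:
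$$\text{(I)}\quad v(t_1)\le f_{1-D/4},\qquad\qquad\text{(II)}\quad v(t_1)\ge f_{1-3D/4}.$$

*Step 2: spreading the gain.* Take $T,\delta,\varepsilon_0$ from Lemma 3, and let $\varepsilon=D\min\{\varepsilon_0,1/(8\gamma)\}$.

In case (I), $1-D/4\le e^{-\gamma\varepsilon}$. Lemma 3(ii) gives $A_+(t_1+T)\le e^{-\gamma\delta\varepsilon}\le1-cD$.

In case (II), put $A_0=\min\{\inf_{B_\rho}f_{1/4},(\rho/R)^\gamma\}$. The function $f_{A_0}$ vanishes outside $B_\rho$ and is at most $f_{1/4}$ inside it. Hence $A_-(t_1)\ge A_0$.

- If $1-D\le A_0/2$, then $A_-$ has already increased by at least $A_0/2\ge A_0D/2$.
- Otherwise write $1-D=e^{\gamma s}$ with $s\le0$. Then $e^{\gamma(s+\varepsilon)}\le(1-D)(1+D/4)\le1-3D/4$, so Lemma 3(i) gives
$$A_-(t_1+T)\ge(1-D)e^{\gamma\delta\varepsilon}\ge1-D+\tfrac12A_0\gamma\delta\varepsilon .$$

In every case $D$ decreases by a fixed fraction in time $T_0=T+1$. ∎

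**Proof of Theorem 1.** Proposition 4 and (3.1) give $\omega_0>0$ with
$$D(t)\le C\|u_0\|_\infty e^{-\omega_0t}\qquad(t\ge1).\tag{3.2}$$
So $A_\pm(t)$ have a common limit $A\in[A_-(t),A_+(t)]$, and (1.4) follows.

Inequality (1.4) forces $v(t,0)\to A$. This shows that $A$ is unique, and that $u(t,0)>0$ for large $t$ if $A>0$. Conversely, if $u(t_0,0)>0$, continuity gives $A\ge A_-(t_0)>0$. ∎

**Proof of Theorem 2.** (a) By Theorem 1, $e^{(\alpha-\alpha')t}\Phi(0)\to A>0$. Hence $\alpha'=\alpha$ and $A=\Phi(0)$. Comparing the radii of the supports in (1.4) gives $\beta'=\beta$. Since $f_A$ is radial, $\|\Phi-f_A\|_\infty=\|v(t)-f_A\|_\infty\to0$.

(b) Equation (2.1) is autonomous, so (3.2) gives
$$D(t)\le Ce^{-\omega_0(t-t_0)}e^{\alpha t_0}\|u(t_0)\|_\infty\qquad(t_0\le t-1).$$
Letting $t_0\to-\infty$ along a suitable sequence gives $A_-\equiv A_+$. This function is both non-decreasing and non-increasing, hence constant. ∎

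## 4. The optimal rate

In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega,\mu)$, and $d=R-|y|$. Since $(a\Pi)'=-b\Pi$, the linearization of (2.5) is $h_t=Lh$, where
$$Lh=a\Delta h-bh_r=\Pi^{-1}\operatorname{div}(a\Pi\nabla h).$$
Let $\mathcal D$ be the domain of the closure of the form $\mathcal E(h)=\int a|\nabla h|^2d\mu$ on $C_c^\infty(\Omega)$. We take $-L$ to be the associated self-adjoint operator. As $\mathcal E$ is a Dirichlet form, $e^{tL}$ is a contraction on $L^\infty$ [12, Chapter 1].

Fix smooth cutoffs $0\le\zeta_\delta\le1$ with $\zeta_\delta=0$ for $d\le\delta$, $\zeta_\delta=1$ for $d\ge2\delta$, and $|\nabla\zeta_\delta|\le2/\delta$. By Lemma 1, $\Pi\le C$ and $a\Pi\le CG^2\le Cd^2$. Hence
$$\mathcal E(\zeta_\delta)+\mu(\{d<2\delta\})\le C\delta .\tag{4.1}$$
In particular, $C^\infty(\overline\Omega)\subset\mathcal D$.

**Lemma 5.** The operator $-L$ has discrete spectrum, and its kernel consists of the constants. Thus $\omega_1$ is its first positive eigenvalue.

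*Proof.* Let $\delta$ be small and $\psi=3\delta-d$. On $\{d\le2\delta\}$ we have $\delta\le\psi\le3\delta$ and, by Lemma 1, $L\psi=(N-1)a/r-b\le-b_0$. For $h\in C_c^\infty(\Omega)$ supported in this set,
$$0\le\int a\Big|\nabla h-\frac{h\nabla\psi}\psi\Big|^2d\mu=\mathcal E(h)+\int\frac{L\psi}\psi h^2d\mu\le\mathcal E(h)-\frac{b_0}{3\delta}\|h\|^2 .$$
Applying this to $(1-\zeta_\delta)h$ gives, for all $h\in\mathcal D$,
$$\|h\|^2\le C\delta\,\mathcal E(h)+C_\delta\int_{\{d\ge\delta\}}h^2\,dy .$$
By Rellich's theorem, $\mathcal D$ embeds compactly in $L^2(\mu)$. Finally, $1\in\mathcal D$ and $\Omega$ is connected. ∎

For the next two lemmas, assume
$$V(-\varepsilon)\le v(t_0)\le V(\varepsilon),\tag{4.2}$$
where either $t_0>0$, or $t_0=0$ and $u_0$ is continuous. These bounds persist for $t\geq t_0$. For $y\in\Omega$ define the *phase*
$$\phi(t,y)=\max\{s:V(s,y)\le v(t,y)\}.$$
Then $|\phi|\le\varepsilon$ and $v=V(\phi)$ in $\Omega$. Where $v>0$, the phase is a classical solution of $\mathcal Q\phi=0$.

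**Lemma 6.** There are $\kappa,C>0$ such that, for small $\varepsilon$, (4.2) implies
$$\|\phi(t_0+t)-e^{tL}\phi(t_0)\|\le C\varepsilon^{1+\kappa}\qquad(0\le t\le2).$$

*Proof.* Shift time so that $t_0=0$. By (1.3), (2.4), the inequality $g\ge\gamma f$ and $F\in C^2$, the functions
$$1/a,\quad a',\quad a'',\quad b,\quad b',\quad \Pi'/\Pi=-(a'+b)/a$$
are bounded by a constant times a fixed negative power of $d$.

Let $\delta=\varepsilon^\nu$, with $\nu\in(0,1/2]$ to be chosen, and let $\zeta=\zeta_\delta$. We write $\Lambda$ for any quantity $C\delta^{-p}$ with $C,p$ independent of $\varepsilon$ and $\nu$.

On $\{d\ge\delta\}$ we have $v>0$ and $|\xi-r|\le C\varepsilon\le\delta/2$. Set $k=e^{2\phi}a(\xi)-a(r)$. Then $|k|\le\Lambda\varepsilon$ and $|\nabla k|\le\Lambda(\varepsilon+|\nabla\phi|)$. So (2.5) can be written on this set as
$$\phi_t-L\phi=\operatorname{div}(k\nabla\phi)+J,\qquad|J|\le\Lambda\big(\varepsilon|\nabla\phi|+|\nabla\phi|^2\big).$$

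Put $H=e^{tL}\phi(0)$, $w=\phi-H$ and $I=\int\zeta^2a|\nabla w|^2d\mu$. Then $|w|\le2\varepsilon$ and $\int_0^\infty\mathcal E(H)\,dt\le\varepsilon^2/2$. Testing the equation for $w$ with $\zeta^2w\Pi$ gives
$$\frac12\frac d{dt}\|\zeta w\|^2+I=-2\int\zeta w\,a\nabla\zeta\cdot\nabla w\,d\mu-\int k\nabla\phi\cdot\nabla(\zeta^2w\Pi)\,dy+\int J\zeta^2w\,d\mu .$$
By (4.1), the first term on the right is at most $I/2+C\varepsilon^2\delta$. The other two together are at most
$$\Lambda\varepsilon\int\big(\zeta^2|\nabla\phi||\nabla w|+\varepsilon\zeta|\nabla\phi|+\zeta^2|\nabla\phi|^2\big)d\mu\le\Lambda\varepsilon\big(I+\mathcal E(H)+\varepsilon^2\big).$$

Choose $\nu$ so small that this last $\Lambda$ is at most $C\varepsilon^{-1/2}$. For small $\varepsilon$, the terms containing $I$ are then absorbed on the left. Since $w(0)=0$, integration gives $\|\zeta w(t)\|^2\le C\varepsilon^2\delta$ for $t\le2$.

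By (4.1), also $\|(1-\zeta)w\|^2\le C\varepsilon^2\delta$. The lemma follows with $\kappa=\nu/2$. ∎

Write $A_\pm=e^{\gamma s_\pm}$, and put
$$\operatorname{osc}(t)=s_+(t)-s_-(t),\qquad X(t)=\operatorname{Var}_\mu(\phi(t))^{1/2}.$$

**Lemma 7.** For every $\eta\in(0,1)$ there are $C_\eta,\varepsilon_\eta>0$ such that (4.2) with $\varepsilon\le\varepsilon_\eta$ implies
$$\operatorname{osc}(t_0+2)\le C_\eta X(t_0)+\eta\varepsilon .$$

*Proof.* Again take $t_0=0$. Let $K=5/b_0$. Choose $r_1<R$ so close to $R$ that $4K(R-r_1)\le\eta/2$, and that $\underline b=b_0$ and $(N-1)a/r\le b_0/2$ for $r\ge r_1$.

Let $\bar\phi=\int\phi(0)\,d\mu$, so that $|\bar\phi|\le\varepsilon$. By Lemma 6, $\|\phi(t)-\bar\phi\|\le X(0)+C\varepsilon^{1+\kappa}$ for $t\le2$. On $B_{(R+r_1)/2}$, the quantity $|v-V(\bar\phi)|$ is comparable to $|\phi-\bar\phi|$. The interior estimate for (2.3) therefore gives
$$|\phi-\bar\phi|<E:=C_\eta\big(X(0)+\varepsilon^{1+\kappa}\big)\quad\text{on }[1,2]\times\overline B_{r_1}.\tag{4.3}$$

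It suffices to show that $\operatorname{osc}(2)\le2E+\eta\varepsilon/2$. This is clear if $E\ge\varepsilon$, so assume $E<\varepsilon$.

For $1\le t\le2$ and $r_1\le r\le2R$, put
$$h=2(t-2)-K(r-r_1).$$
Then $h_r<0$ and $\mathcal Ph\le2-Kb_0/2<0$. By Lemma 2 and (F2),
$$V(\bar\phi-E+\varepsilon h)\le v\le V(\bar\phi+E-\varepsilon h)\quad\text{on }[1,2]\times\{|y|\ge r_1\}.$$
Indeed, these inequalities hold at $t=1$ because $h(1)\le-2$, and they are strict on $|y|=r_1$ by (4.3).

Let $E'=E+2K(R-r_1)\varepsilon$. At $t=2$ we obtain $V(\bar\phi-E')\le v(2)\le V(\bar\phi+E')$ for $|y|\le2R-r_1$. For small $\varepsilon$, all three functions vanish outside this ball. Hence $\operatorname{osc}(2)\le2E'\le 2E+\eta\varepsilon/2$. ∎

**Proof of Theorem 3.**

*Upper bound.* By scaling, take $A=1$. Then $s_-\le0\le s_+$, so (4.2) holds at any time $t$ with $\varepsilon=\operatorname{osc}(t)$. By Theorem 1, we can choose $t_0$ with $\operatorname{osc}(t_0)$ as small as we like.

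Put $\varepsilon_n=\operatorname{osc}(t_0+2n)$, $X_n=X(t_0+2n)\le\varepsilon_n$ and $\lambda=e^{-2\omega_1}$. Lemmas 5–7 give
$$X_{n+1}\le\lambda X_n+C\varepsilon_n^{1+\kappa},\qquad\varepsilon_{n+1}\le C_1X_n+\tfrac\lambda2\varepsilon_n .\tag{4.4}$$
Choose $\lambda'\in(\lambda,1)$ with $(\lambda')^{1+\kappa}<\lambda$, and put $c_1=(\lambda'-\lambda)/C_1$. If $C\varepsilon_0^\kappa\le c_1\lambda/2$, then
$$X_{n+1}+c_1\varepsilon_{n+1}\le\lambda'(X_n+c_1\varepsilon_n).$$
Thus $\varepsilon_n\le C(\lambda')^n\varepsilon_0$, and so $\sum_n\lambda^{-n}\varepsilon_n^{1+\kappa}\le C\varepsilon_0$.

The first inequality in (4.4) now gives $X_n\le C\lambda^n\varepsilon_0$. The second then gives $\varepsilon_n\le C\lambda^n\varepsilon_0$. So whenever $\operatorname{osc}(t_0)$ is below a fixed small constant,
$$\operatorname{osc}(t)\le Ce^{-\omega_1(t-t_0)}\operatorname{osc}(t_0)\qquad(t\ge t_0).\tag{4.5}$$
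This proves the upper bound.

*Optimality.* Let $\varphi$ be a normalized eigenfunction for $\omega_1$. Choose $h\in C_c^\infty(\Omega)$ with $|h|\le1$ and $c_0:=\langle h,\varphi\rangle>0$. The solution of (2.1) with datum $V(\varepsilon h)$ converges to some $V(s)$ with $|s|\le\varepsilon$. Applying $S_{-s}$ gives the datum
$$u_0(y)=V\big(\varepsilon h(e^sy)-s,\,y\big),$$
which has $A(u_0)=1$ and $\operatorname{osc}(0)\le2\varepsilon$.

Its phase equals $\varepsilon h(e^sy)-s$ for $|y|<Re^{-2\varepsilon}$, and is bounded by $2\varepsilon$ elsewhere in $\Omega$. Since $\langle1,\varphi\rangle=0$, the function $\ell(t)=\langle\phi(t),\varphi\rangle$ satisfies $\ell(0)=c_0\varepsilon+o(\varepsilon)$.

Lemma 6 on successive time intervals, together with (4.5), gives
$$|e^{\omega_1t}\ell(t)-\ell(0)|\le C\sum_{n\ge0}\lambda^{-n}(\lambda^n\varepsilon)^{1+\kappa}\le C\varepsilon^{1+\kappa}.$$
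For a fixed small $\varepsilon$, we therefore have
$$\|\phi(t)\|\ge\tfrac12c_0\varepsilon e^{-\omega_1t},\qquad\|\phi(t)\|_\infty\le C\varepsilon e^{-\omega_1t}.$$
So a fixed compact subset of $\Omega$ carries at least half of $\|\phi(t)\|^2$ for every $t$. On this set $|v-f_1|\ge c|\phi|$, which proves the lower bound.

*The case $m+q=2$.* Put $\vartheta=\sqrt{m/(2N(m-1)+4)}$. Substitution in (1.2) shows that
$$f=(1-r^2/R^2)_+^{1/(m-1)},\qquad R^2=\frac m{(m-1)\vartheta},\qquad\beta=N(m-1)\vartheta .$$
Then $g=\gamma f^{2-m}$ and $G=m\gamma f$, so
$$L=(m-1)\vartheta(R^2-|y|^2)\Delta-(\beta+4\vartheta)\,y\cdot\nabla .$$
Polynomials are dense in $L^2(\mu)$. They lie in the domain of $L$ by (4.1), and $L$ does not raise their degree. Let $Y_l$ be a homogeneous harmonic polynomial of degree $l$. Modulo terms of lower degree, $-L$ multiplies $|y|^{2n}Y_l$ by
$$2n(2n+2l+N-2)(m-1)\vartheta+(2n+l)(\beta+4\vartheta).$$
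These numbers therefore form the whole spectrum. The least positive one is $\beta+4\vartheta$. ∎

## 5. The threshold

Put $k=1/(N(m-1)+2)$. Let $Z$ solve $Z_t=\Delta Z^m$ with bounded datum $Z_0\ge0$. We use conservation of mass, the smoothing estimate $\|Z(t)\|_\infty\le Ct^{-Nk}\|Z_0\|_1^{2k}$ [13], and two further classical estimates.

The first is the Aronson–Caffarelli inequality [14]:
$$\int_{B_\rho(x_0)}Z_0\le C\big(\rho^{N+\gamma}t^{-1/(m-1)}+t^{N/2}Z(t,x_0)^{1/(2k)}\big).\tag{5.1}$$

The second is due to Bénilan, Crandall and Pierre [15]; see also [13, Chapter 12]. If $\mathcal M=\sup_{\rho\ge1}\rho^{-N-\gamma}\int_{B_\rho}Z_0$, then
$$\|Z(t)\|_{L^\infty(B_\rho)}\le Ct^{-Nk}\rho^\gamma\mathcal M^{2k}\qquad(\rho\ge1,\ 0<t\le c\mathcal M^{1-m}).$$
Both $[\,\cdot\,]$ and the porous medium equation are invariant under $S_\tau$. Applying this estimate to every $S_\tau Z$ gives
$$W(Z(t))\le Ct^{-Nk}[Z_0]^{2k}\qquad(0<t\le c[Z_0]^{1-m}).\tag{5.2}$$
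By comparison, (5.2) also holds for solutions of (1.1).

**Lemma 8.** There are $0<M_0<M_1$ such that:

(i) if $W(u(t_0))<W_*$ for some $t_0>0$, or $[u(t_0)]\le M_0$ for some $t_0\ge0$, then $u$ is of type (E);

(ii) if $[u(t_0)]>M_1$ for some $t_0\ge0$, then $u$ is of type (P).

*Proof.* (i) Power-type barriers were used in [4]. Here $w(t)|x|^\gamma$ solves the equation whenever $w'=(\gamma+2)(\gamma+N)w^m-w^q$. If $w(t_0)<W_*$, then $w$ vanishes in finite time, which proves the first assertion. If $[u(t_0)]$ is small, then (5.2) gives $W(u(t_0+1))<W_*$.

(ii) Write $M=M_1\ge1$. By time translation, scaling and comparison, we may assume that $t_0=0$ and that $u_0$ vanishes outside $B_1$ and has integral $M$. The function $\hat u(t,x)=M^{-1}u(M^{1-m}t,x)$ has initial mass $1$ and solves
$$\hat u_t=\Delta\hat u^m-M^{q-m}|x|^\sigma\hat u^q .$$
Let $Z\ge\hat u$ be the porous medium solution with the same datum. All constants below are independent of $M$ and $u_0$.

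By (5.1) with $\rho=2$, there are $T,c_0>0$ with $Z(T)\ge c_0$ in $B_1$. For $|x_0|>1$ we have $[Z_0(x_0+\cdot)]\le(|x_0|-1)^{-N-\gamma}$. So (5.2), centred at $x_0$, shows that $Z(t,x_0)=0$ for $t\le T$ and $x_0$ outside a fixed ball. By Hölder's inequality,
$$\int(Z-\hat u)(T)\,dx=M^{q-m}\int_0^T\!\!\int|x|^\sigma\hat u^q\,dx\,dt\le CM^{q-m}.$$

The smoothing estimate and (F3) give a fixed modulus of continuity for $\hat u(T)$ on $B_1$. If $\hat u(T,0)=0$, the left side is therefore bounded below by a positive constant. This is impossible for large $M$. Hence $\hat u(T,0)>0$, and Theorem 1 applies. ∎

By Lemma 8(ii) and (5.2), there is a constant $W_1$ such that
$$A(u_0)=0\quad\Longrightarrow\quad[u(t)]\le M_1\ \ (t\ge0),\qquad W(u(t))\le W_1\ \ (t\ge1).\tag{5.3}$$
Together with Lemma 8(i), this shows that a solution of neither type (E) nor type (P) is of type (T). The three types exclude each other, since (T) forces $u(t,0)=0$ and $u(t)\not\equiv0$ for $t\ge1$. This proves the trichotomy.

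**Lemma 9.** If $u$ is not of type (E) and $\lambda>1$, then the solution with datum $\lambda u_0$ is of type (P).

*Proof.* By comparison, we may assume that $u$ is of type (T). Put
$$K(t)=\lambda+W_1^{q-1}(\lambda^m-\lambda^q)(t-1)_+,\qquad\tau(t)=\int_0^tK^{m-1}\ge t,$$
and let $\underline u(t,x)=K(t)u(\tau(t),x)$. Then
$$\underline u_t-\Delta\underline u^m+|x|^\sigma\underline u^q=K'u(\tau)-(K^m-K^q)|x|^\sigma u(\tau)^q .$$
For $t<1$ this is non-positive because $K'=0$. For $t>1$ it is non-positive because $K^m-K^q\ge\lambda^m-\lambda^q$ and, by (5.3), $u(\tau)^{1-q}\le W_1^{1-q}|x|^\sigma$.

So $\underline u$ lies below the solution with datum $\lambda u_0$. By Lemma 8(i), $[\underline u(t)]\ge K(t)M_0\to\infty$. Now apply Lemma 8(ii). ∎

The last lemma adapts the weighted $L^1$ estimate of [15].

**Lemma 10.** For each $T>0$ there is $C_T$ with the following property. If $u\le\tilde u$ are solutions with $A(u_0)=0$ and $[\tilde u_0-u_0]\le1/C_T$, then
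$$[\tilde u(T)-u(T)]\le C_T[\tilde u_0-u_0].$$

*Proof.* Let $z=\tilde u-u$ and suppose $[z(0)]\le1$. By (5.3) and (5.2), $W(\tilde u(t))\le Ct^{-Nk}$ on a fixed interval $(0,t_1]$. On this interval,
$$0\le\tilde u^m-u^m\le Ct^{-Nk(m-1)}|x|^2z .$$
The weight $\psi=(1+|x|^2)^{-N-\gamma}$ satisfies $|x|^2|\Delta\psi|\le C\psi$. Dropping the absorption term, which has a favourable sign, we get
$$\frac d{dt}\int z\psi\le Ct^{-Nk(m-1)}\int z\psi .$$
Since $Nk(m-1)<1$, Gronwall's lemma and a dyadic decomposition give
$$\int_{B_1}z(t)\le C\int z(0)\psi\le C[z(0)]\qquad(t\le t_1).$$
By scaling, $[z(t)]\le C[z(0)]$ for $t\le t_1$. Since (5.3) holds at all times, we can iterate this up to time $T$ if $[z(0)]$ is small enough. ∎

**End of the proof of Theorem 4.** Let $u_\lambda$ be the solution with datum $\lambda u_0$, and put
$$\lambda^*=\sup\{\lambda\ge0:u_\lambda\text{ is of type (E)}\}.$$
Lemma 8 gives the stated bounds on $\lambda^*$. Comparison gives type (E) for $\lambda<\lambda^*$. For $\lambda>\lambda^*$, Lemma 9 applied to $u_{\lambda'}$, with $\lambda^*<\lambda'<\lambda$, gives type (P).

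It remains to treat $\lambda=\lambda^*>0$. In this case $[u_0]<\infty$. Apply Lemma 10 to $u_\lambda\le u_{\lambda^*}$ and let $\lambda\uparrow\lambda^*$. This gives $[u_{\lambda^*}(T)]\le M_1$ for every $T>0$. By continuity $u_{\lambda^*}(T,0)=0$, so $u_{\lambda^*}$ is not of type (P).

If $u_{\lambda^*}(T)\equiv0$ for some $T$, Lemma 10 would give $[u_\lambda(T)]\le M_0$ for some $\lambda>\lambda^*$. By Lemma 8(i), this contradicts the definition of $\lambda^*$. Hence $u_{\lambda^*}$ is of type (T). ∎
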